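\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newtheorem{namedtheorem}[theorem]{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Conway Spheres and the Monodromy of Positive Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that four conditions on a hyperbolic positive braid knot are equivalent: it has an essential Conway sphere; its monodromy has a point of period two; the third-to-top term of its knot Floer homology has non-zero Euler characteristic; and a positive braid word for it on the fewest strands factors in one of two explicit ways. That a Conway sphere forces a point of period two holds for every hyperbolic fibered knot with non-zero fractional Dehn twist coefficient. We also show, without Floer homology, that prime positive braid knots have fixed point free monodromy, answering a question of Cheng and Hedden.
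\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a fibered knot of genus $g$, the next-to-top term $\wh{HFK}(K,g-1)$ of knot Floer homology controls the fixed points of the monodromy \cite{Ni,GS}. When $K$ is the closure of a positive braid, this term has a topological meaning too, for it records the spheres that meet $K$ in two points. Cromwell showed that connected sums can be seen in the braid word \cite{Cromwell}, and Ito showed that the second coefficient of the Alexander polynomial counts the prime factors \cite{Ito}. Cheng and Hedden lifted Ito's count to knot Floer homology, and deduced that a prime positive braid knot has fixed point free monodromy \cite{CH}. They asked for a direct explanation of this fact, and for the dynamical content of the following term, $\wh{HFK}(K,g-2)$ \cite[Question 4.1, Problem 4.6]{CH}.

We show that the whole picture recurs one Alexander grading lower, with points of period two in place of fixed points and spheres meeting $K$ four times in place of twice. Such a sphere is a \emph{Conway sphere}. It is \emph{essential} if its intersection with the knot exterior is incompressible.

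The statement needs some notation. For a fibered knot we normalize the Alexander polynomial as
\[\Delta_K(t)=1+a_1t+a_2t^2+\cdots,\]
so that $a_2$ is, up to sign, the Euler characteristic of $\wh{HFK}(K,g-2)$. If $K$ is hyperbolic, $\varphi$ denotes the pseudo-Anosov representative of the monodromy on the compact fiber surface.

A positive word $\beta\in B_n$ is \emph{minimal} if its closure is not the closure of a positive braid on fewer strands. Let $W[a,b]$ be the set of positive words in $\sigma_a,\ldots,\sigma_b$. Write $\beta\sim\beta'$ when two words differ by cyclic permutation and the relations $\sigma_i\sigma_j=\sigma_j\sigma_i$, $|i-j|\ge2$. We consider two kinds of factorization:
\[
\begin{array}{lllll}
\text{Type I:}&\beta\sim PQ,&P\in W[1,i],&Q\in W[i,n-1],&2\le i\le n-2;\\[3pt]
\text{Type II:}&\beta\sim P_1Q_1P_2Q_2,&P_j\in W[1,k-1],&Q_j\in W[k,n-1],&2\le k\le n-1.
\end{array}
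\]
In both cases a circle meeting the closed braid diagram in four points separates the $P$'s from the $Q$'s. A type II factorization is \emph{degenerate} if $k=2$ and some $P_j$ is the single letter $\sigma_1$, or if $k=n-1$ and some $Q_j$ is the single letter $\sigma_{n-1}$.

\begin{theorem}\label{main}
Let $K$ be a hyperbolic positive braid knot, and let $\beta$ be any minimal positive word with closure $K$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ has an essential Conway sphere.
\item $\varphi$ has a point of period two.
\item $a_2\neq0$.
\item $\beta$ has a factorization of type I, or a non-degenerate one of type II.
\end{enumerate}
Each factorization in \textup{(iv)} displays an essential Conway sphere. Moreover, $-a_2$ is at least the number of period two orbits of $\varphi$ in the interior of the fiber.
\end{theorem}

\noindent For example, $10_{152}$ is the closure of $\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^3$. It has $a_2=-1$ and an essential Conway sphere. The knot $10_{139}$ is the closure of $\sigma_1^4\sigma_2\sigma_1^3\sigma_2^2$, whose factorization is degenerate. It has $a_2=0$ and no such sphere.

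The passage from spheres to dynamics holds much more generally:

\begin{theorem}\label{general}
Let $K\subset S^3$ be a hyperbolic fibered knot with non-zero fractional Dehn twist coefficient. If $K$ has an essential Conway sphere, then $\varphi^2$ has a fixed point.
\end{theorem}

\noindent This applies, for instance, to all hyperbolic fibered strongly quasipositive knots.

Theorem \ref{main} gives the third-to-top term both dynamical and geometric content:

\begin{corollary}\label{cor:hfk}
For a hyperbolic positive braid knot $K$, the rank of $\wh{HFK}(K,g-2)$ is at least the number of interior period two orbits of $\varphi$. If this group vanishes, then $K$ has no essential Conway sphere.
\end{corollary}

\begin{corollary}\label{cor:cover}
Let $K$ be a hyperbolic positive braid knot which is not a Montesinos knot. The double branched cover of $K$ is hyperbolic if and only if $a_2=0$.
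\end{corollary}

Our method also answers \cite[Question 4.1]{CH}. We exhibit a flow, transverse to the fibration, in which every closed orbit linking $K$ once is a meridian. This gives a new proof of:

\begin{corollary}\cite[Corollary 1.2]{CH}\label{cor:fp}
The monodromy of a non-trivial prime positive braid knot is freely isotopic to a diffeomorphism without fixed points.
\end{corollary}

The equivalence of (i) and (iv) is a counterpart for positive braids of Menasco's work on Conway spheres in alternating knots \cite{Menasco}; alternating braids are treated in \cite{HTT}. On the Floer theoretic side, the closest result is the theorem of Lidman, Moore and Zibrowius that L-space knots have no essential Conway spheres \cite{LMZ}. Since L-space knots have $a_2\ge0$, Theorem \ref{main} recovers this for hyperbolic positive braids. Ito studied the coefficient $a_2$ of a prime positive braid knot and identified it, up to sign, with a coefficient of the Jones polynomial \cite{Ito}. The computation of the next-to-top term has been extended to fibered positive links by Cheng \cite{Cheng}.

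Several of our tools are borrowed. Krishna and Morton used the Burau representation to find the first terms of $\Delta_K$ for braids containing a full twist \cite{KM}. Boyer, Gordon and Hu studied pseudo-Anosov flows on branched covers of fibered knots \cite{BGH}, and the theory of tori in such flows is due to Barbot and Fenley \cite{Fenley,BF}. The description of positive braids by second order differential equations is central to the work of Ghrist, van den Berg and Vandervorst \cite{GVV}.

\subsection*{Organization} Section \ref{sec2} is combinatorial, and proves (iii)$\Rightarrow$(iv)$\Rightarrow$(i). Section \ref{sec3} begins with the facts from dynamics that we need. It then proves Theorem \ref{general} and the equivalence of (ii) and (iii), and deduces the remaining results. Section \ref{sec4} describes what our theorem leaves open.

\section{Positive Braids}\label{sec2}

Suppose a positive word on $n$ strands has $c$ letters and uses every generator. Its closure is fibered, and the fiber is a plumbing of positive Hopf bands with
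\begin{equation}\label{eq:b1} b_1=c-n+1\end{equation}
\cite{Stallings}. The substitution $\sigma_j\mapsto\sigma_{n-j}$ preserves the closure and exchanges the roles of the $P$'s and $Q$'s in a factorization. We refer to it as the symmetry.

Throughout this section $K$ is a prime knot, and $\beta$ is a minimal positive word for $K$ on $n\ge3$ strands. For $2\le k\le n-1$, delete from the cyclic word $\beta$ all letters other than $\sigma_{k-1}$ and $\sigma_k$. We call the maximal runs in the result the \emph{blocks at $k$}. Let $r_k$ be the number of blocks made of $\sigma_k$, which is also the number made of $\sigma_{k-1}$.

\begin{lemma}\label{lem:blocks}
We have $r_k\ge2$, with equality if and only if $\beta$ has a type II factorization at $k$. In particular, every generator occurs at least twice.
\end{lemma}
\begin{proof}
Apart from the pair $\sigma_{k-1},\sigma_k$, letters of index less than $k$ commute with letters of index at least $k$. Hence $\beta\sim P_1Q_1\cdots P_rQ_r$ with $P_j\in W[1,k-1]$, $Q_j\in W[k,n-1]$ and $r=r_k$, and no such expression has smaller $r$. If $r=1$, then $K$ is the connected sum of two positive braid closures on fewer than $n$ strands. One of them is $K$, contrary to minimality.
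\end{proof}

\begin{lemma}\label{lem:twobridge}
If a positive word using every generator closes to a two-bridge link, that link is $T(2,b_1+1)$. In particular its determinant is $b_1+1$.
\end{lemma}
\begin{proof}
The fiber of a fibered two-bridge link is a linear plumbing of Hopf bands; see \cite{GK}. The fiber of a positive braid is quasipositive, so none of these bands is negative \cite{Rudolph}. A linear plumbing of $b_1$ positive Hopf bands bounds $T(2,b_1+1)$.
\end{proof}

A factorization of either type determines a Conway sphere, which separates a \emph{left} tangle from a \emph{right} tangle. In type I, the right tangle consists of $Q$, with strands $i+2,\ldots,n$ closed up around the braid axis. Its ends lie on strands $i$ and $i+1$. In type II, it consists of $Q_1$ and $Q_2$, with strands $k+1,\ldots,n$ closed up. All four of its ends lie on strand $k$. We call the closed-up strands \emph{extra}. The left tangle is described symmetrically, and each tangle has at least one extra strand.

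Consider the type II tangle with one extra strand, $Q_1=\sigma_k^a$ and $Q_2=\sigma_k^b$, where $a,b\ge1$. It is the sum of two vertical twist tangles, and so it is rational exactly when $a=1$ or $b=1$. This explains the definition of degeneracy.

\begin{proposition}\label{prop:essential}
The Conway sphere of a type I factorization of $\beta$, or of a non-degenerate type II factorization, is essential.
\end{proposition}
\begin{proof}
Suppose the sphere compresses. By symmetry we may assume it does so in the right tangle, which we call $\mathcal Q$. The compressing disk separates the two strings of $\mathcal Q$.

We first show that neither string is knotted. Replace the left tangle by two arcs without crossings, to obtain the closure $L$ of $Q$ or of $Q_1Q_2$. By Lemma \ref{lem:blocks}, this word uses all the generators on its strands, and we have deleted at least twice as many letters as strands. So $b_1(L)<b_1(K)$ by \eqref{eq:b1}. A knot in a string of $\mathcal Q$ would be a summand of the prime knot $K$, and hence would be $K$. It would also be a summand of $L$, forcing $b_1(L)\ge b_1(K)$. Thus $\mathcal Q$ is a rational tangle.

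Let $j\ge1$ be the number of crossings of $\mathcal Q$ minus its number of extra strands. Define a right tangle $\mathcal Q'$ and left tangles $\mathcal P_m$, $m\ge2$, as follows.
\begin{itemize}
\item In type I, $\mathcal Q'$ is $\sigma_i^j$ and $\mathcal P_m$ is $\sigma_i^m$, both with no extra strands.
\item In type II, $\mathcal Q'$ is given by the pair $(\sigma_k,\sigma_k^j)$ and $\mathcal P_m$ by $(\sigma_{k-1},\sigma_{k-1}^m)$, each with one extra strand.
\end{itemize}
All these tangles are rational. So $\mathcal P_m\cup\mathcal Q$ and $\mathcal P_m\cup\mathcal Q'$ are two-bridge links, and both are closures of positive words using every generator. By \eqref{eq:b1} they have the same $b_1$, which increases with $m$. By Lemma \ref{lem:twobridge} they have the same determinant, which also increases with $m$.

The determinant of a union of two rational tangles is the distance between their slopes on the Conway sphere. Therefore the slopes of the $\mathcal P_m$ are distinct, and each is equidistant from the slopes of $\mathcal Q$ and $\mathcal Q'$. A vector in $\R^2$ is determined up to sign by the absolute values of three pairwise independent linear functionals. Hence $\mathcal Q$ and $\mathcal Q'$ have the same slope, and are isotopic rel boundary.

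Replacing $\mathcal Q$ by $\mathcal Q'$ now gives another positive word for $K$. In type I it has fewer strands, contrary to minimality. In type II, minimality says that $\mathcal Q$ has only one extra strand, that is, $k=n-1$. Since $\mathcal Q$ is rational, the factorization is degenerate.
\end{proof}

We next find the factorizations from the Alexander polynomial.

\begin{proposition}\label{prop:burau}
We have $a_1=-1$. If $a_2\ne0$, then $\beta$ has a factorization of type I or a non-degenerate one of type II.
\end{proposition}
\begin{proof}
The reduced Burau matrix of $\sigma_i$ differs from the identity only in row $i$. There its entries in columns $i-1,i,i+1$ are $t,-t,1$, omitting columns outside $\{1,\ldots,n-1\}$. If $B$ is the matrix of $\beta$, then up to a unit \cite{Birman}
\begin{equation}\label{eq:burau}\det(I-B)=(1+t+\cdots+t^{n-1})\,\Delta_K(t).\end{equation}

The trace of $B^r$ is a weighted count of closed paths that make $r$ laps of the word. A path in column $i$ stays there until it reaches a letter $\sigma_i$. It then makes one of three \emph{moves}: $L$, to column $i-1$ with weight $t$; $S$, to column $i$ with weight $-t$; or $R$, to column $i+1$ with weight $1$. A closed path has equally many moves $L$ and $R$. So its weight is $\pm t^w$, where $2w$ is at least the number of moves. Since there is a move in every lap, the identity $\log\det(I-B)=-\sum_r\tr(B^r)/r$ holds in $\mathbb Q[[t]]$.

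A \emph{step} based in column $i$ is a part of a path that runs from one letter $\sigma_i$ to a later one by the moves $S$, $LR$ or $RL$. An $S$ step ends at the next $\sigma_i$. An $LR$ step ends at the first letter of the next $\sigma_i$-block at $i$, and an $RL$ step does the same with the blocks at $i+1$. By Lemma \ref{lem:blocks}, every step is shorter than one lap. A closed path with $w=1$ would be a single step, so there is none. A closed path with $w=2$ consists of two steps based in one column, so it makes exactly one lap.

Let $N$ be the signed number of closed paths with $w=2$. Then $\det(I-B)=1-Nt^2+O(t^3)$, so the unit in \eqref{eq:burau} is $1$. Since $n\geq3$, we obtain
\[a_1=-1,\qquad a_2=-N.\]
The paths counted by $N$ are of four kinds.
\begin{enumerate}[label=(\alph*)]
\item The moves alternate $L,R,L,R$ between columns $k-1$ and $k$. There is one such path if $r_k=2$, and none otherwise. Its sign is $+$.
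\item There is one $S$ step, and one step between columns $k-1$ and $k$. The second step ends where the first begins. This forces $r_k=2$, with the $S$ move at a block of length one. Each such block gives one path, of sign $-$.
\item There are two $S$ steps. Each generator that occurs exactly twice gives one such path, of sign $+$.
\item There is an $LR$ step and an $RL$ step, based in a column $i$ with $2\le i\le n-2$.
\end{enumerate}

Assume that $\beta$ has no type I factorization, and that all its type II factorizations are degenerate. We must show that $N=0$.

Suppose there is a path of kind (d). Cut $\beta$ just before each of its four moves. The four pieces omit $\sigma_{i-1},\sigma_i,\sigma_{i+1},\sigma_i$, respectively. Write the $j$th piece as $P_jQ_j$, where $P_j$ has the letters below the omitted one and $Q_j$ those above. Commuting distant letters gives
\[\beta\sim Q_1Q_2\,P_1P_2P_3P_4\,Q_3Q_4\sim(P_1P_2P_3P_4)(Q_3Q_4Q_1Q_2).\]
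This is of type I. So there are no paths of kind (d).

Next suppose that $r_k=2$, that $k\geq3$, and that some $\sigma_{k-1}$-block at $k$ has length one. In the type II factorization we may write $P_1=P'\sigma_{k-1}P''$ with $P',P''\in W[1,k-2]$. Then
\[\beta\sim(P''P_2P')(Q_2\sigma_{k-1}Q_1),\]
which is again of type I. Using the symmetry as well, we conclude that when $r_k=2$, every block of length one at $k$ is a $\sigma_1$ or a $\sigma_{n-1}$. Both can occur at the same $k$ only if $n=3$. In that case both tangles would be rational, and Lemma \ref{lem:twobridge} would contradict minimality.

Thus, for each $k$ with $r_k=2$, the blocks of length one at $k$ are made of a single generator, which is $\sigma_1$ or $\sigma_{n-1}$. By degeneracy there are one or two of them. A generator that occurs exactly twice forms two blocks of length one at an adjacent $k$ with $r_k=2$. So every path of kind (a), (b) or (c) belongs to exactly one such $k$. The contribution of $k$ to $N$ is $1-1=0$ if there is one block of length one, and $1-2+1=0$ if there are two.
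\end{proof}

\section{Periodic Points of the Monodromy}\label{sec3}

We first collect the results from dynamics that we use. Let $K\subset S^3$ be a hyperbolic fibered knot with exterior $M$. Let $\theta\in H^1(M;\Z)$ be the class of the fibration, which evaluates on a curve as its linking number with $K$.

\begin{named}{Boundary Twisting}\cite{GO}, \cite[Theorem 8.8]{Gabai}, \cite{KR}\label{twist}
If the fractional Dehn twist coefficient of $K$ is non-zero, then it is $\pm1/d$ for some $d\ge2$. The stable foliation of $\varphi$ has exactly $d$ prongs at the boundary, which $\varphi$ permutes cyclically.
\end{named}

\noindent The monodromy of a positive braid is a product of positive Dehn twists. So for a hyperbolic positive braid knot the coefficient is positive \cite{HKM}.

\begin{named}{Persistence of Orbits}\cite{JG}\label{persist}
Let $\gamma\subset M$ be the closed orbit of the suspension flow determined by an interior fixed point of $\varphi^k$. Then $\gamma$ is not freely homotopic into $\partial M$. Every flow on $M$ that is tangent to $\partial M$ and transverse to a fibration in the class $\theta$ has a closed orbit, possibly multiply covered, that is freely homotopic to $\gamma$.
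\end{named}

\noindent This expresses the fact that an interior fixed point of a pseudo-Anosov map is alone in its Nielsen class and has non-zero index.

\begin{named}{Cross Sections}\cite{Schwartzman,Fried82}\label{section}
Consider a smooth flow on a compact manifold, tangent to the boundary. Suppose an integral cohomology class is positive on the asymptotic cycle of every ergodic invariant measure. Then the class is represented by a fibration over $S^1$ that is transverse to the flow.
\end{named}

Now let $\Phi$ be a pseudo-Anosov flow on a closed oriented 3-manifold $Y$. The orbits of its lift to the universal cover form a plane $\mathcal O$, on which $\pi_1Y$ acts preserving a stable and an unstable singular foliation. A \emph{lozenge} is an open rectangle of these foliations with two opposite vertices at infinity. The other two vertices are its \emph{corners}, and its sides are half-leaves issuing from them.

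\begin{named}{Lozenges}\cite{Fenley,BF}, see also \cite[\S4.2]{BM}\label{loz}
Let $h\in\pi_1Y$ be non-trivial.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The element $h$ fixes at most one point on each leaf. Any two fixed points of $h$ are joined by a finite chain of lozenges, and $h$ preserves each of these lozenges and each of their corners.
\item Suppose $h$ preserves a lozenge and its corners. Then $h$ translates the two corner orbits in opposite directions of the flow. These orbits bound an $h$-invariant strip, whose interior is transverse to the flow and projects bijectively to the lozenge. The strip covers an immersed annulus in $Y$.
\item Suppose $\Phi$ is not the suspension of an Anosov map, and let $H\subset\pi_1Y$ be isomorphic to $\Z^2$. Then there are a basis $h,f$ of $H$, an integer $r\ge1$, and distinct lozenges $L_i$, $i\in\Z$, with corners $x_i,x_{i+1}$, such that $h(x_i)=x_i$ and $f(x_i)=x_{i+r}$.
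\end{enumerate}
\end{named}

\noindent In (c), no $h$-invariant leaf meets any $L_i$. Such a leaf would cross a side of $L_i$, and the crossing point would be a second fixed point of $h$ on the leaf containing that side. It follows that the $L_i$ are pairwise disjoint and contain no fixed point of $h$. The same is true with $h$ replaced by a non-zero power.

We apply this to the double branched cover $\Sigma$ of $K$, assuming that the fractional Dehn twist coefficient is non-zero. Let $\wt K\subset\Sigma$ be the branch locus. Its exterior $\wt M$ is the mapping torus of $\varphi^2$, and we write $\wt\theta$ for the class of this fibration. It takes the value $1$ on a meridian of $\wt K$.

By \ref{twist}, this meridian crosses the stable foliation of the suspension flow twice. Fried's construction \cite{Fried83} therefore extends the suspension flow to a pseudo-Anosov flow $\Phi$ on $\Sigma$, in which $\wt K$ is a regular orbit; compare \cite{BGH}. Each curve in which the stable leaf of $\wt K$ meets $\partial\wt M$ has
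\begin{equation}\label{eq:degen}\wt\theta=d/\gcd(2,d).\end{equation}
As $\Sigma$ is a rational homology sphere, $\Phi$ is not a suspension.

\begin{proof}[Proof of Theorem \ref{general}]
If $d=2$, then $\varphi^2$ fixes the endpoints of the two boundary prongs. So assume $d\ge3$.

The essential Conway sphere lifts to an incompressible torus $T\subset\Sigma$ \cite[Theorem 5]{Lickorish}, which meets $\wt K$ in four points. Apply \ref{loz}(c) to $H=\pi_1T$. By \ref{loz}(b), the direction in which $h$ translates the orbit $x_i$ alternates with $i$. Since $f$ commutes with $h$, the integer $r$ is even.

Choose the strips over the $L_i$ equivariantly under $f$. They cover annuli $A_1,\ldots,A_r$, which fit together into a singular torus $T'$. The annulus $A_i$ has oriented boundary $\pm(\gamma_i+\gamma_{i+1})$. Here $\gamma_i$ is the closed orbit, possibly multiply covered, determined by $x_i$ and $h^{\pm1}$ and oriented by the flow. We count in two ways the number $\nu$ of points at which $\wt K$ meets the interiors of these annuli.

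\smallskip
\noindent\textbf{Homological count.} If $\gamma_i$ does not cover $\wt K$, set $\delta_i=\wt\theta(\gamma_i)\ge1$. If it does, push it slightly into one of the two adjacent annuli, and let $\delta_i$ be the value of $\wt\theta$ on the resulting curve. This curve stays in one quadrant between the stable and unstable leaves of $\wt K$. It is thus homotopic in $\wt M$ to a positive multiple of a curve in \eqref{eq:degen}, and $\delta_i\ge2$ because $d\ge3$.

Since $\wt K$ is an orbit, it meets the interior of $A_i$ transversely and always with the same sign. The class $\wt\theta$ vanishes on the boundary of $A_i\cap\wt M$, so there are $\delta_i+\delta_{i+1}$ intersection points. Summing over $i$,
\[\nu=2(\delta_1+\cdots+\delta_r).\]

\noindent\textbf{Comparison with $T$.} Let $\Sigma_H$ be the cover of $\Sigma$ with fundamental group $H$. Both $T$ and $T'$ lift to $\Sigma_H$, and the lifts are homotopic because $\Sigma_H$ is aspherical.

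Each of our $\nu$ points determines a lift $\ell$ of $\wt K$ to the universal cover, whose image in $\mathcal O$ lies in some $L_i$. The lozenges are disjoint, so $\ell$ meets the union of the strips exactly once. An element of $H$ preserving $\ell$ preserves $L_i$. It is then a power of $h$ with a fixed point in $L_i$, and so is trivial.

Hence $\ell$ projects to a properly embedded line in $\Sigma_H$ that crosses $T'$ exactly once, and distinct points give distinct lines. Each line has intersection number $\pm1$ with $T'$, and therefore with $T$. But $T$ meets the preimage of $\wt K$ in only four points. So $\nu\le4$.

\smallskip
Since $r\ge2$, the two counts give $r=2$ and $\delta_1=\delta_2=1$. Thus $\gamma_1$ is a closed orbit in $\wt M$ that meets the fiber once. It corresponds to a fixed point of $\varphi^2$.
\end{proof}

For a general fibered knot, the indices of period two points might cancel. The next proposition, which does not assume hyperbolicity, will rule this out for positive braids.

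\begin{proposition}\label{prop:flow}
Let $K$ be a knot which is the closure of a positive word with $c$ letters on $n\ge3$ strands. There is a flow on $M$, tangent to $\partial M$ and transverse to a fibration in the class $\theta$, with the following property. Every closed orbit with $\theta=k\le2$ is freely homotopic to a product of $k$ conjugates of the positive meridian.
\end{proposition}
\begin{proof}
Identify the complement of the braid axis $A$ with $(\R/\Z)\times\R^2$, with coordinates $(s,x,y)$. Draw the braid diagram as the graphs of smooth functions $u_1(s),\ldots,u_n(s)$, which are permuted by $s\mapsto s+1$ and have transverse double points. Arrange that the graphs are straight near each crossing, and that
\[U:=\max_iu_i>0>\min_iu_i=:V.\]
The knot $K$ is the union of the curves $(s,u_i,u_i')$, where $y$ measures height above the diagram. At each crossing the strand of greater slope passes over, and we orient $S^3$ so that such crossings are positive.

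Choose $\kappa>0$ so large that $U''+\kappa^2U\ge0$ and $V''+\kappa^2V\le0$ wherever these functions are smooth. Choose bump functions $\chi_i(s,x,y)\in[0,1]$, permuted by $s\mapsto s+1$, such that $\chi_i=1$ on the $i$th curve. Take their supports to be disjoint and within a small distance $\epsilon$ of the curves. Consider the equation
\begin{equation}\label{eq:ode}x''=-\kappa^2x+\sum_i\chi_i(s,x,x')\,(u_i''+\kappa^2u_i).\end{equation}
Setting $y=x'$ defines a flow in which $K$ is a closed orbit.

Outside a compact set, \eqref{eq:ode} is the harmonic oscillator. So there is a large elliptical disk $E$ for which $(\R/\Z)\times E$ is invariant, with a linear flow on its boundary. Extend this linear flow over the complementary solid torus $N(A)$, with $A$ as an orbit. Blowing up $K$ gives a smooth flow on $M$, tangent to the boundary.

By uniqueness, any other solution $x(s)$ meets the graphs of the $u_i$ transversely. It passes over a strand when $x'>u_i'$ and under it when $x'<u_i'$. Thus \emph{all its crossings with $K$ are positive}.

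We claim that such a solution crosses $K$ within bounded time. It cannot stay between two adjacent strands of the diagram for a full period, since they meet. Suppose instead that $x>U$ on an interval. If $\chi_i\ne0$ at some moment of this interval, then $u_i>U-\epsilon$. For small $\epsilon$, either $u_i=U$, or we are near a crossing and $u_i''=U''=0$. In either case $u_i''+\kappa^2u_i\le U''+\kappa^2U$, and the right side is non-negative. Hence $z=x-U$ satisfies
\[z''\le-\kappa^2z.\]
The corners of $U$ are convex, so this holds as an inequality of distributions. By Sturm comparison, the interval has length at most $\pi/\kappa$. The case $x<V$ is symmetric, and the claim follows.

The solution moves one position to the right at each overpass and one to the left at each underpass, and there are only $n+1$ positions. So underpasses also occur within bounded time.

We now check the hypothesis of \ref{section}. An ergodic measure is carried by one of three invariant sets.
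\begin{itemize}
\item \emph{The solid torus $N(A)$.} Orbits there wind along $A$ at a constant positive rate, and $\theta(A)=n$.
\item \emph{The part of $(\R/\Z)\times E$ away from $K$.} Take a generic recurrent point, and close up long segments of its orbit by short arcs. Up to bounded error, $\theta$ counts the underpasses of these loops, and their number grows at least linearly.
\item \emph{The boundary $\partial M$.} Here the flow is induced by the linearization of \eqref{eq:ode}, which is again a second order equation. It can therefore cross the vertical directions only in the positive sense. So orbits have non-negative rotation relative to the blackboard framing, and $\theta$ is on average at least $c$ for each trip along $K$.
\end{itemize}
In all cases $\theta$ is positive, so the flow is transverse to a fibration in the class $\theta$.

Closed orbits in $N(A)$ have $\theta\ge n\ge3$. Those in $\partial M$ have $\theta\ge c$, and $c\geq n-1$, with equality only if $K$ is the unknot. In that case $\pi_1M$ is generated by the meridian and there is nothing more to prove, so we may assume $c\ge3$. A closed orbit with $\theta=k\le2$ is then a solution of \eqref{eq:ode} with exactly $k$ underpasses, all positive. Its class in the Wirtinger presentation is a product of $k$ generators.
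\end{proof}

\begin{proposition}\label{prop:index}
Let $K$ be a hyperbolic positive braid knot. Then $\varphi$ has no fixed points, and
\[-a_2=\varepsilon+\sum_{O}\bigl(p(O)-1\bigr).\]
The sum is over the interior period two orbits of $\varphi$, and $p(O)\ge2$ is the number of stable prongs at a point of $O$. The term $\varepsilon$ is $1$ if $d=2$, and $0$ otherwise.
\end{proposition}
\begin{proof}
Since $K$ is hyperbolic, any braid for it has at least three strands. By \ref{persist} and Proposition \ref{prop:flow}, the orbit of an interior fixed point would be freely homotopic to a meridian, which \ref{persist} forbids. There are no boundary fixed points, since $d\ge2$.

Let $\gamma\subset M$ be the closed orbit corresponding to an interior period two orbit $O$. The same two results show that $\gamma$ represents the conjugacy class of $\mu_1\mu_2$, for some meridians $\mu_1,\mu_2$. The two lifts of $\gamma$ to $\Sigma$ are closed orbits of $\Phi$, and they represent $\mu_1\mu_2$ and $\mu_1(\mu_1\mu_2)\mu_1^{-1}$. In $\pi_1\Sigma$ we have $\mu_1^2=\mu_2^2=1$, so these elements are inverse to each other.

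Consequently $h=\mu_1\mu_2$ fixes two points of $\mathcal O$ lying over $\gamma$. It translates the corresponding orbits in opposite directions, so the points are distinct. By \ref{loz}(a), each is a corner of an $h$-invariant lozenge, and $h$ preserves the stable side at that corner. This says that $\varphi^2$ fixes one stable prong at a point of $O$. As it preserves orientation, it fixes all of them. So both points of $O$ have index $1-p(O)$ as fixed points of $\varphi^2$.

Collapse the boundary of the fiber to a point. This point has index $1$ for $\varphi$ and index $1-2\varepsilon$ for $\varphi^2$. If $\varphi_*$ is the action on first homology, the Lefschetz formula on the closed surface gives
\[2-\tr\varphi_*=1,\qquad 2-\tr\varphi_*^2=1-2\varepsilon-2\sum_O\bigl(p(O)-1\bigr).\]
Finally, $\Delta_K(t)=\det(I-t\varphi_*)$, so $a_2=\frac12\bigl((\tr\varphi_*)^2-\tr\varphi_*^2\bigr)$.
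\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A hyperbolic knot is prime and is not the closure of a 2-braid, so Section \ref{sec2} applies. Since $\varphi$ has no fixed points, Theorem \ref{general} gives (i)$\Rightarrow$(ii). There are boundary points of period two exactly when $d=2$. So Proposition \ref{prop:index} gives (ii)$\Leftrightarrow$(iii), together with the last assertion of the theorem. Proposition \ref{prop:burau} gives (iii)$\Rightarrow$(iv). Proposition \ref{prop:essential} gives (iv)$\Rightarrow$(i), and shows that the displayed spheres are essential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hfk}]
The rank of $\wh{HFK}(K,g-2)$ is at least $|a_2|$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
If $a_2\ne0$, an essential Conway sphere lifts to an incompressible torus in $\Sigma$. If $a_2=0$, there is no essential Conway sphere. By the orbifold theorem \cite{BP} and the classification of non-hyperbolic geometric orbifolds \cite{Dunbar}, a hyperbolic knot without essential Conway spheres is either Montesinos (we include two-bridge knots here) or has hyperbolic double branched cover.
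\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fp}]
The periodic monodromy of $T(2,2g+1)$ has no fixed points, so assume that a minimal word has $n\ge3$. The return map of the flow in Proposition \ref{prop:flow} represents the monodromy, and the orbit of each of its fixed points is freely homotopic to the meridian. Nielsen classes of the monodromy correspond to conjugacy classes in $\pi_1M$ with $\theta=1$. So all the fixed points lie in one Nielsen class.

The index of this class is the Lefschetz number $1+a_1$, which vanishes by Proposition \ref{prop:burau}. The Nielsen number is therefore zero. An orientation-preserving surface homeomorphism with Nielsen number zero is isotopic to a diffeomorphism without fixed points \cite{JG}.
\end{proof}

\section{Related Questions and Future Directions}\label{sec4}

Our results use only the Euler characteristic of $\wh{HFK}(K,g-2)$, and do not determine the group. Cheng and Hedden asked whether, for prime positive braid knots other than $T(2,n)$, it is supported in Maslov grading $-1$ \cite[Question 4.5]{CH}. For hyperbolic knots, an affirmative answer would make Proposition \ref{prop:index} a formula for its rank. Beyond positive braids, Theorem \ref{general} produces a periodic point but does not show that it survives in homology.

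\begin{question}
Let $K$ be a hyperbolic fibered strongly quasipositive knot with an essential Conway sphere. Must $\wh{HFK}_{-1}(K,g-2)$ be non-zero?
\end{question}

Hyperbolicity entered only through the pseudo-Anosov map and the flow on the branched cover. The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) hold for all prime positive braid knots other than $T(2,n)$, but we have not proved the converse for satellites. Nor do we claim that \emph{every} essential Conway sphere is isotopic to one displayed by a factorization.

\begin{problem}
Extend the implication \textup{(i)}$\Rightarrow$\textup{(iii)} to prime satellite knots, and read the full Bonahon--Siebenmann decomposition of a positive braid knot from a minimal word.
\end{problem}

Finally, Propositions \ref{prop:burau} and \ref{prop:flow} have natural analogues for longer paths and orbits. The proof of Theorem \ref{general}, however, relies on the fact that a Conway sphere is covered by a torus.

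\begin{question}
Suppose a hyperbolic fibered knot with non-zero fractional Dehn twist coefficient has an essential meridional sphere with $2m$ punctures. Must its monodromy have a periodic point of period at most $m$?
\end{question}

\end{document}
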